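\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\beh}{\mathsf{beh}}
\newcommand{\Ss}{\Sigma^{\star}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\twice}{\mathsf{twice}}
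\newcommand{\iif}{\mathsf{if}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\HO}{\mathcal{HO}}
\newcommand{\Pf}{\mathcal{P}_\omega}
\renewcommand{\rho}{\varrho}

\title{Uniform higher-order laws: compositionality and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-order abstract GSOS guarantees that behavioural equivalence is a congruence for languages specified by laws in two variables, which keep the inputs of programs apart from their outputs. We determine what happens when this separation is dropped. Dinatural laws in one variable need not be compositional. However, the compositionality theorem of Goncharov, Milius, Schr\"oder, Tsampas and Urbat extends, with no added hypothesis, to \emph{uniform} laws, whose rules may feed outputs and compound terms back as inputs. We then prove a converse for combinatory languages with finitary effects. In the presence of a fixed stock of test operators, an isomorphism-invariant one-step semantics is compositional if and only if it obeys rules with nested applications up to behavioural equivalence. For deterministic languages this means that uniform laws are the largest compositional one-step format. For nondeterministic languages we show that the passage from such rules to a uniform law can fail.
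\end{abstract}

\section{Introduction}

In the bialgebraic semantics of Turi and Plotkin~\cite{TP97}, the operational rules of a language form a natural transformation, and naturality alone makes behavioural equivalence a congruence. Goncharov, Milius, Schr\"oder, Tsampas and Urbat~\cite{GMSTU} carried this idea over to higher-order languages. Syntax is an endofunctor $\Sigma$, behaviour is a bifunctor $B$ of mixed variance, and the rules form a \emph{higher-order GSOS law}
\begin{equation}\label{eq:two}
\rho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Ss(X+Y)),
\end{equation}
dinatural in $X$ and natural in $Y$. Their main theorem says that, under mild conditions, behavioural equivalence is a congruence for every such law.

The two variables restrict the rules considerably. Inputs come from $X$ and outputs lie in $Y$, so a rule cannot pass the output of one operand to another. For instance, it cannot let $\twice(p,u)$ reduce to $g(g(u))$, where $g$ is the function computed by $p$. The obvious remedy is to use dinatural transformations in one variable,
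\begin{equation}\label{eq:one}
\rho_X\colon \Sigma(X\times B(X,X))\to B(X,\Ss X).
\end{equation}
This format is considered in \cite[Rem.~4.10]{GMSTU}. The authors observe that their proof depends on the two-variable form and suspect that \eqref{eq:one} is too liberal, but give no counterexample. This leaves two questions. How far does the compositionality theorem extend beyond \eqref{eq:two}? And is there a largest format to which it extends?

\paragraph*{Contributions}
We first confirm the suspicion: a dinatural law \eqref{eq:one} for four operators on $\Set$ has a behavioural equivalence that is not a congruence (Proposition~\ref{prop:fix}).

We then introduce \emph{uniform laws}. These have one variable, which ranges over $\Sigma$-algebras, and they satisfy a form of strong dinaturality. Every law \eqref{eq:two} is uniform. Our first main result (Theorem~\ref{thm:comp}) is that all uniform laws are compositional under the hypotheses of \cite{GMSTU}. For the behaviour $B(X,Y)=Y+Y^X$ of combinatory logic, uniform laws are exactly the specifications by \emph{nested rules}, in which the functions computed by operands may be applied to arbitrary terms. The gain is real: $\twice$ is not an operator of any specification in the rule format of \cite{GMSTU}, even up to behavioural equivalence (Proposition~\ref{prop:twice}).

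Our second main result (Theorem~\ref{thm:converse}) is a converse for the behaviours $B(X,Y)=T(Y+Y^X)$, where $T$ is a finitary effect such as nondeterministic or probabilistic choice. It applies to any semantics that computes the behaviour of a term from its operands and their one-step behaviours, subject only to invariance under isomorphisms. After three test operators and definable constants are added, behavioural equivalence is a congruence \emph{if and only if} the semantics obeys nested rules up to behavioural equivalence. For $T=\Id$, this holds if and only if the semantics is equivalent to a uniform law. One would like this last statement for every $B$, but it is false already for the finite powerset functor $T=\Pf$ (Proposition~\ref{prop:col}).

\paragraph*{Organization}
Section~\ref{sec:prelim} recalls the framework. Section~\ref{sec:cl} gives the counterexample and the nested rule format. Section~\ref{sec:uniform} proves compositionality of uniform laws, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:concl} lists what remains open.

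\paragraph*{Related work}
The closest work is \cite{GMSTU}. Our proof of Theorem~\ref{thm:comp} keeps its quotient construction and replaces the lemma that depends on two variables. The later results on weak similarity~\cite{UTGMS} and denotational models~\cite{GPTUV} concern two-variable laws. Urbat~\cite{Urbat26} proves congruence for rule morphisms on the term algebra that may even have lookahead, assuming monotonicity, continuity and a lifting property. Uniform laws have no lookahead, but need neither an order nor a lifting. Concrete formats with compound terms in premises are well known~\cite{Howe96,Bernstein98,HL22}. All these results give sufficient conditions for congruence. We know of no earlier converse for higher-order languages.

Strong dinaturality, and the fact that plain dinaturality admits exotic transformations $X^X\to X^X$ on sets, are classical~\cite{Mulry92,PR98}; see also \cite{PS25}. In the first-order setting, Jourde et al.~\cite{JUGTF} isolate the instances of naturality that the congruence theorem needs, and the expressiveness of GSOS has been related to causality~\cite{HKR17,PousRot17}. Our inexpressibility proofs are causality arguments of this kind. The use of permutations of fresh variables in Lemma~\ref{lem:extract} is in the style of nominal sets~\cite{GP02}.

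\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras and coalgebras}

Throughout, $\C$ is a category with finite limits and colimits, $\Sigma\colon\C\to\C$ is a functor with free algebras $\Ss X$, and $B\colon\C^\op\times\C\to\C$ is a functor. Composition is written `$\cdot$'. The initial $\Sigma$-algebra is $(\Lambda,\iota)$, and for an algebra $(A,a)$ the evaluation morphism is $\hat a\colon\Ss A\to A$. We say that $B$ \emph{preserves monomorphisms} if $B(e,m)$ is monic whenever $e$ is epic and $m$ is monic in $\C$. A \emph{signature} has finite arities and is identified with its polynomial functor on $\Set$.

Let $\gamma\colon\Lambda\to B(\Lambda,\Lambda)$ be a coalgebra for $B(\Lambda,-)$. If this functor has a final coalgebra $(Z,\zeta)$, we write $\beh\colon\Lambda\to Z$ for the unique coalgebra morphism. \emph{Behavioural equivalence} is the kernel pair of $\beh$. It is a \emph{congruence} if it is a subalgebra of $\Lambda\times\Lambda$. Two coalgebra structures on $\Lambda$ are \emph{equivalent} if they induce the same morphism $\beh$.

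On $\Set$ we use the following standard description. For an equivalence relation $R$ on $\Lambda$ with quotient map $q_R$, put
\[
b\equiv_R b' \iff B(\Lambda,q_R)(b)=B(\Lambda,q_R)(b'),
\qquad
\Phi(R)=\{(p,p') : \gamma(p)\equiv_R\gamma(p')\}.
\]
The map $\Phi$ is monotone, and $R\subseteq\Phi(R)$ holds exactly when $R$ is the kernel of a coalgebra morphism. So behavioural equivalence is the greatest fixed point $\sim$ of $\Phi$, which makes sense even without a final coalgebra. It is the intersection of the decreasing chain of \emph{approximants}, where ${\sim_0}=\Lambda\times\Lambda$, ${\sim_{\lambda+1}}=\Phi(\sim_\lambda)$, and intersections are taken at limit ordinals. We abbreviate $\equiv_\sim$ to $\equiv$. Thus $p\sim p'$ iff $\gamma(p)\equiv\gamma(p')$.

\subsection{Higher-order GSOS laws}

It is convenient to have a notion of law with no naturality condition at all.

\begin{definition}
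A \emph{pre-law} is a family of morphisms
\[
\rho_A\colon\Sigma(A\times B(A,A))\to B(A,A)
\]
indexed by the $\Sigma$-algebras $(A,a)$. It is \emph{invariant} if
$\rho_{A'}\cdot\Sigma(h\times B(h^{-1},h))=B(h^{-1},h)\cdot\rho_A$
for every algebra isomorphism $h\colon A\to A'$.
\end{definition}

A pre-law makes $A\times B(A,A)$ into an algebra with structure $\langle a\cdot\Sigma\fst,\rho_A\rangle$. The unique algebra morphism from $\Lambda$ into it has the form
\begin{equation}\label{eq:gammaA}
\langle h,\gamma_A\rangle\colon\Lambda\to A\times B(A,A),
\end{equation}
where $h\colon\Lambda\to A$ is the unique algebra morphism. The \emph{operational model} is $\gamma=\gamma_\Lambda$. It satisfies $\gamma\cdot\iota=\rho_\Lambda\cdot\Sigma\langle\id,\gamma\rangle$. The pre-law is \emph{compositional} if behavioural equivalence for $\gamma$ is a congruence.

A dinatural law \eqref{eq:one} induces the pre-law $B(A,\hat a)\cdot\rho_A$, and dinaturality at isomorphisms shows that it is invariant. A higher-order GSOS law \eqref{eq:two} induces the pre-law
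\begin{equation}\label{eq:induced}
\bar\rho_A=B(A,\hat a\cdot\Ss\nabla)\cdot\rho_{A,A},
\end{equation}
where $\nabla\colon A+A\to A$ is the codiagonal. More generally, \cite{GMSTU} allows \emph{pointed} laws: $\Sigma=V+\Sigma'$, and $X$ in \eqref{eq:two} ranges over the coslice category $V/\C$. Every algebra is pointed by $a\cdot\inl$ and algebra morphisms preserve points, so \eqref{eq:induced} still makes sense. The operational model of $\bar\rho$ is the one defined in \cite{GMSTU}.

\begin{theorem}[{\cite[Thm.~4.14]{GMSTU}}]\label{thm:old}
Suppose that $\C$ is regular, $\Sigma$ preserves reflexive coequalizers, $B$ preserves monomorphisms, and $B(\Lambda,-)$ has a final coalgebra. Then every pointed higher-order GSOS law is compositional.
\end{theorem}

\section{Combinatory logic}\label{sec:cl}

In this section $\C=\Set$, $\Sigma$ is a signature, and $B(X,Y)=Y+Y^X$. All hypotheses of Theorem~\ref{thm:old} hold in this setting. A term $p$ either \emph{reduces}, written $p\to p'$ for $\gamma(p)=p'\in\Lambda$, or \emph{computes a function}, written $p\Rightarrow g$ for $\gamma(p)=g\in\Lambda^\Lambda$. The relation $\sim$ is strong applicative bisimilarity.

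\subsection{Dinaturality is not enough}

\begin{proposition}\label{prop:fix}
There is a dinatural law \eqref{eq:one} for a finite signature that is not compositional.
\end{proposition}

\begin{proof}
Take constants $I,J$ and unary operators $\mathsf{w},\fix$. Define $\rho_X$ by
\begin{gather*}
I\mapsto(z\mapsto z),\qquad J\mapsto(z\mapsto\mathsf{w}(z)),\qquad \mathsf{w}(x,b)\mapsto b,\\
\fix(x,b)\mapsto
\begin{cases}
x & \text{if $b\in X^X$ and $b$ has a fixed point,}\\
(z\mapsto z) & \text{otherwise.}
\end{cases}
\end{gather*}
The first three clauses are clearly dinatural. For the last, let $h\colon X\to X'$, $x\in X$ and $b\in B(X',X)$. We must compare the results for $(x,B(h,X)(b))$ and $(h(x),B(X',h)(b))$. If $b\in X$, both fall under the second case. If $b\colon X'\to X$, the two behaviours are $b\cdot h$ and $h\cdot b$. The map $h$ sends fixed points of $b\cdot h$ to fixed points of $h\cdot b$, and $b$ does the converse. So the same case applies to both. The results are $x$ and $h(x)$, or the two identity maps, and in either case the dinaturality condition holds.

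In the operational model $\gamma(\mathsf{w}(p))=\gamma(p)$, so $\mathsf{w}(p)\sim p$ for all $p$, and hence $I\sim J$. The function computed by $I$ has a fixed point and the one computed by $J$ has none. Thus $\fix(I)$ reduces and $\fix(J)$ does not.
\end{proof}

\subsection{A nested rule format}

The operator $\fix$ compares the outputs of a function with its inputs. Merely passing outputs on as inputs will turn out to be harmless.

\begin{definition}\label{def:nested}
A \emph{nested specification} for $\Sigma$ contains, for every $n$-ary $\f\in\Sigma$ and every $W\subseteq\{1,\dots,n\}$, exactly one rule of one of the forms
\[
\frac{(x_j\to y_j)_{j\in W}\qquad(x_i\Rightarrow g_i)_{i\notin W}}{\f(x_1,\dots,x_n)\to t}
\qquad\qquad
\frac{(x_j\to y_j)_{j\in W}\qquad(x_i\Rightarrow g_i)_{i\notin W}}{\f(x_1,\dots,x_n)\Rightarrow(z\mapsto t)}
\]
Here $t$ is any term built from the operators of $\Sigma$, the unary symbols $g_i$, and the variables $x_1,\dots,x_n$ and $y_j$. In the second form, $t$ may also contain $z$.
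\end{definition}

Evaluating $t$ in $\Sigma$-algebras turns a nested specification into a pre-law. The $\HO$ format of \cite[Def.~3.4]{GMSTU} is the special case where each $g_i$ is applied only to the variables $x_1,\dots,x_n,z$. It corresponds exactly to the laws \eqref{eq:two} by \cite[Thm.~3.7]{GMSTU}.

\begin{example}\label{ex:twice}
The following rules are nested but not in the $\HO$ format; the remaining cases can be filled in arbitrarily. The last one supplies a compound term as an input.
\[
\frac{x_1\Rightarrow g_1}{\twice(x_1,x_2)\to g_1(g_1(x_2))}
\qquad
\frac{x_1\Rightarrow g_1\quad x_2\Rightarrow g_2}{x_1\circ x_2\Rightarrow(z\mapsto g_1(g_2(z)))}
\qquad
\frac{x_1\Rightarrow g_1}{\mathsf{rec}(x_1)\to g_1(\mathsf{rec}(x_1))}
\]
\end{example}

\section{Uniform laws}\label{sec:uniform}

We return to arbitrary $\C$, $\Sigma$ and $B$.

\subsection{Uniformity}

\begin{definition}\label{def:uniform}
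A \emph{uniform law} is a pre-law $\rho$ such that, for every algebra morphism $h\colon A\to A'$ and all morphisms $x\colon S\to A$, $u\colon S\to B(A,A)$ and $u'\colon S\to B(A',A')$, the equation
\[
B(A,h)\cdot u=B(h,A')\cdot u'
\]
implies
\[
B(A,h)\cdot\rho_A\cdot\Sigma\langle x,u\rangle=B(h,A')\cdot\rho_{A'}\cdot\Sigma\langle h\cdot x,u'\rangle.
\]
\end{definition}

This is strong dinaturality~\cite{Mulry92,PR98} with respect to algebra morphisms, required only for spans that lie under $\Sigma$. Uniform laws are invariant. For a signature, uniformity can be checked one operator at a time.

\begin{proposition}\label{prop:two-uniform}
The pre-law \eqref{eq:induced} of a pointed higher-order GSOS law is uniform.
\end{proposition}

\begin{proof}
Let $h\colon(A,a)\to(A',a')$ and $x,u,u'$ be as in the definition, and put $k=\hat a'\cdot\Ss\nabla$. Since $h$ is an algebra morphism, $h\cdot\hat a\cdot\Ss\nabla=k\cdot\Ss(h+h)$. Therefore
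\begin{align*}
B(A,h)\cdot\bar\rho_A\cdot\Sigma\langle x,u\rangle
&=B(A,k\cdot\Ss(h+h))\cdot\rho_{A,A}\cdot\Sigma\langle x,u\rangle\\
&=B(A,k\cdot\Ss(h+\id))\cdot\rho_{A,A'}\cdot\Sigma\langle x,B(A,h)\cdot u\rangle &&\text{(naturality)}\\
&=B(A,k\cdot\Ss(h+\id))\cdot\rho_{A,A'}\cdot\Sigma\langle x,B(h,A')\cdot u'\rangle\\
&=B(h,k)\cdot\rho_{A',A'}\cdot\Sigma\langle h\cdot x,u'\rangle &&\text{(dinaturality)}\\
&=B(h,A')\cdot\bar\rho_{A'}\cdot\Sigma\langle h\cdot x,u'\rangle. &&\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:yoneda}
For a signature $\Sigma$ and $B(X,Y)=Y+Y^X$ on $\Set$, uniform laws correspond bijectively to nested specifications.
\end{proposition}

\begin{proof}
Fix $\f$ and $W$. Extend $\Sigma$ to a signature $\Xi$ by constants $x_1,\dots,x_n$ and $y_j$ ($j\in W$) and unary symbols $g_i$ ($i\notin W$). A $\Xi$-algebra is the same as a $\Sigma$-algebra $A$ with an argument $\f((a_1,b_1),\dots,(a_n,b_n))$ for $\rho_A$ in which $b_j\in A$ exactly for $j\in W$. A map $h$ relates two such arguments as in Definition~\ref{def:uniform} exactly when it is a $\Xi$-homomorphism.

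So uniformity says the following. Along every $\Xi$-homomorphism $h$, the two results $r,r'$ lie in the same summand, and $h(r)=r'$ or $h\cdot r=r'\cdot h$, respectively. As there is an initial $\Xi$-algebra, the summand is the same for all $\Xi$-algebras. The results thus form a nullary or unary operation on $\Xi$-algebras that commutes with homomorphisms. Evaluation in the free algebra on $\emptyset$ or on $\{z\}$ shows that such operations correspond bijectively to $\Xi$-terms $t$ in these variables.
\end{proof}

\subsection{Compositionality}

\begin{theorem}[Compositionality]\label{thm:comp}
Let $\rho$ be a uniform law.
\begin{enumerate}
\item If $\C$ is regular, $\Sigma$ preserves reflexive coequalizers, $B$ preserves monomorphisms, and $B(\Lambda,-)$ has a final coalgebra, then $\rho$ is compositional.
\item If $\C=\Set$, then $\sim$ and all its approximants are congruences, with no further condition on $\Sigma$ or $B$.
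\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:two-uniform}, part~(1) contains Theorem~\ref{thm:old}. The key step is the following generalization of \cite[Lem.~4.16]{GMSTU}. There the lemma is proved using an algebra structure on $\Lambda\times B(\Lambda,A)$, which needs the off-diagonal component $\rho_{\Lambda,A}$. We use a pullback instead.

\begin{lemma}\label{lem:key}
Let $\rho$ be uniform, let $A$ be an algebra, and let $h\colon\Lambda\to A$ be the unique algebra morphism. Then $B(\Lambda,h)\cdot\gamma=B(h,A)\cdot\gamma_A$.
\end{lemma}

\begin{proof}
Let $u\colon P\to B(\Lambda,\Lambda)$ and $u'\colon P\to B(A,A)$ be the pullback of $B(\Lambda,h)$ and $B(h,A)$. Uniformity with $S=\Lambda\times P$ gives
\[
B(\Lambda,h)\cdot\rho_\Lambda\cdot\Sigma(\id\times u)=B(h,A)\cdot\rho_A\cdot\Sigma(h\times u').
\]
So there is a morphism $r\colon\Sigma(\Lambda\times P)\to P$ with $u\cdot r=\rho_\Lambda\cdot\Sigma(\id\times u)$ and $u'\cdot r=\rho_A\cdot\Sigma(h\times u')$. Equip $\Lambda\times P$ with the algebra structure $\langle\iota\cdot\Sigma\fst,r\rangle$. The two equations say that
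\[
\id\times u\colon\Lambda\times P\to\Lambda\times B(\Lambda,\Lambda)
\qquad\text{and}\qquad
h\times u'\colon\Lambda\times P\to A\times B(A,A)
\]
are algebra morphisms. Let $k\colon\Lambda\to P$ be the second component of the unique algebra morphism $\Lambda\to\Lambda\times P$. By initiality and \eqref{eq:gammaA}, $u\cdot k=\gamma$ and $u'\cdot k=\gamma_A$. The claim follows from the pullback square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
(1) We follow \cite[Lem.~4.18]{GMSTU}. Let $p_1,p_2\colon E\to\Lambda$ be the kernel pair of $\beh$, and let $p_1^\star,p_2^\star\colon\Ss E\to\Lambda$ be the free extensions. They form a reflexive pair, so $\Sigma$ preserves their coequalizer $q\colon\Lambda\to Q$. Hence $Q$ carries an algebra structure for which $q$ is an algebra morphism. Note that $q\cdot p_1=q\cdot p_2$.

By regularity, $\beh=m\cdot e$, where $e$ is the coequalizer of $p_1,p_2$ and $m$ is monic. The morphism
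\[
B(\Lambda,m)\cdot B(\Lambda,e)\cdot\gamma=\zeta\cdot\beh
\]
merges $p_1$ and $p_2$. Since $B(\Lambda,m)$ is monic, so does $B(\Lambda,e)\cdot\gamma$. Since $q$ factors through $e$, so does $B(\Lambda,q)\cdot\gamma$. By Lemma~\ref{lem:key}, this last morphism equals $B(q,Q)\cdot\gamma_Q$, and $B(q,Q)$ is monic because $q$ is epic. Thus $\gamma_Q\cdot p_1=\gamma_Q\cdot p_2$.

The algebra morphism $\langle q,\gamma_Q\rangle$ therefore merges $p_1,p_2$, and hence $p_1^\star,p_2^\star$. So $\gamma_Q=\varsigma\cdot q$ for some $\varsigma\colon Q\to B(Q,Q)$. By Lemma~\ref{lem:key} again, $q$ is a coalgebra morphism from $(\Lambda,\gamma)$ to $(Q,B(q,Q)\cdot\varsigma)$. It follows that $\beh$ factors through $q$. Together with $q\cdot p_1=q\cdot p_2$, this makes $E$ the kernel pair of the algebra morphism $q$, and so a subalgebra of $\Lambda\times\Lambda$.

(2) We show by induction that every $\sim_\lambda$ is the kernel of an algebra morphism. For $\lambda=0$ and for limit ordinals, use a morphism into a product of algebras. Suppose that $\sim_\lambda$ is such a kernel. Surjections split, so $\Sigma$ preserves them, and the quotient map $q\colon\Lambda\to Q=\Lambda/{\sim_\lambda}$ is an algebra morphism. As $q$ has a section, $B(q,Q)$ is injective. By Lemma~\ref{lem:key}, $\gamma_Q$ then has the same kernel as $B(\Lambda,q)\cdot\gamma$, namely $\sim_{\lambda+1}$. So the algebra morphism $\langle q,\gamma_Q\rangle$ has kernel ${\sim_\lambda}\cap{\sim_{\lambda+1}}={\sim_{\lambda+1}}$. Finally, $\sim$ is itself an approximant, because the chain stabilizes.
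\end{proof}

\begin{example}
By Proposition~\ref{prop:yoneda}, every nested specification is compositional. In particular, the operators of Example~\ref{ex:twice} may be added to the combinatory logic of \cite[Sec.~3]{GMSTU}.
\end{example}

\section{The converse}\label{sec:converse}

We now show that compositionality forces the rules to be nested.

\begin{assumptions}
In this section $\C=\Set$, $\Sigma$ is a signature, and
\[
B(X,Y)=T(Y+Y^X).
\]
The functor $T$ is finitary and preserves injections and finite intersections. It comes with a natural transformation $\eta\colon\Id\to T$ whose components are injective.
\end{assumptions}

Examples are the identity, the finite powerset functor $\Pf$, and the functors of finite multisets and of finitely supported distributions. We regard $TS$ as a subset of $TX$ for $S\subseteq X$. Each $b\in TX$ has a \emph{support} $\supp(b)$, the least finite $S\subseteq X$ with $b\in TS$. The element $Tk(b)$ depends only on the restriction of $k$ to $\supp(b)$. If $k$ is injective, then $\supp(Tk(b))=k[\supp(b)]$. The functors $B(X,-)$ are accessible and so have final coalgebras.

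\subsection{Test languages and rules}

A small language may be compositional by accident. For example, in the fragment $\{I,\fix\}$ of Proposition~\ref{prop:fix}, the relation $\sim$ compares the parity of the number of occurrences of $\fix$, and is a congruence. We therefore test operators in a richer language.

For a signature $\Omega$, let $\Pol(\Omega)$ be the disjoint union of the set of closed $\Omega$-terms and the set of $\Omega$-terms in one variable $z$. We call its elements nullary and unary \emph{polynomials}. In an $\Omega$-algebra $A$, each polynomial denotes an element of $A+A^A$, so each element of $T\Pol(\Omega)$ denotes an element of $B(A,A)$. Call $b\in B(A,A)$ \emph{plain} if its image under the canonical map $T(A+A^A)\to T(1+1)$ is $\eta(\inl(*))$. For $T=\Id$, this just means that $b$ is a reduction.

\begin{definition}
Let $\rho$ be a pre-law for $\Sigma$. Put
\[
\Omega_0=\Sigma+\{\iif/3,\ \pair/2,\ \test/2\},\qquad
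\Omega_{k+1}=\Omega_0+\{d_b/0 : b\in T\Pol(\Omega_k)\},\qquad
\Omega=\textstyle\bigcup_k\Omega_k.
\]
The \emph{test language} of $\rho$ is the following pre-law for $\Omega$. On an $\Omega$-algebra $A$, the operators of $\Sigma$ are evaluated by $\rho$ at the underlying $\Sigma$-algebra. The new operators send operands $(a_i,b_i)$ to these behaviours:
\begin{align*}
d_b&\mapsto\text{the denotation of $b$},\\
\iif&\mapsto\text{$b_2$ if $b_1$ is plain, and $b_3$ otherwise},\\
\pair&\mapsto\eta\bigl(z\mapsto\iif(z,a_1,a_2)\bigr),\\
\test&\mapsto T(\id+\theta)(b_1),\quad\text{where }\theta(g)=\bigl(z\mapsto\pair(g(z),g(a_2))\bigr).
\end{align*}
\end{definition}

The constants $d_b$ are named definitions. As $T$ is finitary, there is one for every $b\in T\Pol(\Omega)$. All four new clauses are of the two-variable form \eqref{eq:two}. In particular, the test language of a uniform law is uniform.

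From now on, $\Lambda$ is the set of closed $\Omega$-terms and $\gamma$ is the operational model of the test language. We write $q\colon\Lambda\to Q=\Lambda/{\sim}$ for the quotient map and $\bar b=B(\Lambda,q)(b)$. We fix the constants $I=d_{\eta(z)}$ and $e=d_{\eta(I)}$. Then $\gamma(e)$ is plain and $\gamma(I)$ is not.

\begin{definition}
A \emph{nested rule} for an $n$-ary operator $\f$ is an expression
\[
\frac{x_1\Rightarrow\tau_1\quad\cdots\quad x_n\Rightarrow\tau_n}{\f(x_1,\dots,x_n)\Rightarrow o}
\]
together with a finite set $\Gamma$ of nullary and unary \emph{metavariables}, where $\tau_i\in T\Gamma$ and $o\in T\Pol(\Omega+\Gamma+\{x_1,\dots,x_n\})$. The $x_i$ count as nullary symbols.

An \emph{instance} consists of an arity-preserving map $\alpha\colon\Gamma\to\Pol(\Omega)$ and terms $\vec p\in\Lambda^n$. Substitution and denotation then give elements $\tau_i[\alpha]$ and $o[\alpha,\vec p\,]$ of $B(\Lambda,\Lambda)$. The rule \emph{holds up to $\sim$} if, for every instance,
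\[
\gamma(p_i)\equiv\tau_i[\alpha]\ \text{ for all $i$}
\qquad\text{implies}\qquad
\gamma(\f(\vec p\,))\equiv o[\alpha,\vec p\,].
\]
The operator $\f$ \emph{obeys nested rules} if, for all $\Gamma$ and $\tau_1,\dots,\tau_n\in T\Gamma$, some nested rule for $\f$ with these premises holds up to $\sim$.
\end{definition}

For $T=\Id$, the rules of Definition~\ref{def:nested} are the nested rules whose premises are pairwise distinct and exhaust $\Gamma$, and whose conclusion uses no operator outside $\Sigma$.

\subsection{Completeness of nested rules}

\begin{theorem}[Completeness]\label{thm:converse}
Let $\rho$ be an invariant pre-law for $\Sigma$. The following are equivalent for its test language.
\begin{enumerate}
\item Behavioural equivalence is a congruence.
\item Every operator of $\Sigma$ obeys nested rules.
\end{enumerate}
If $T=\Id$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
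\item The operational model is equivalent to that of the test language of a uniform law for $\Sigma$, that is, of a nested specification.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem covers all dinatural laws \eqref{eq:one}. Condition~(1) holds whenever $\rho$ stays compositional in every extension by two-variable rules, which is the least one asks of a congruence format. So for $T=\Id$, no congruence format of invariant pre-laws defines an operator whose behaviour in the test language cannot be defined by a nested specification.
\end{remark}

The proof uses three lemmas. The first records what the test operators are for.

\begin{lemma}\label{lem:tests}
The following hold in every test language.
\begin{enumerate}
\item $\pair(p_1,p_2)\sim\pair(p_1',p_2')$ if and only if $p_1\sim p_1'$ and $p_2\sim p_2'$.
\item Every operator of $\Omega\setminus\Sigma$ obeys nested rules.
\item If $\sim$ is a congruence, then for every $p\in\Lambda$, every function $\Lambda\to Q$ in $\supp(\overline{\gamma(p)})$ is constant on $\sim$-classes.
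\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\eta$ is natural and injective, the two pairs are equivalent iff $\iif(u,p_1,p_2)\sim\iif(u,p_1',p_2')$ for all $u$. The term $\iif(u,p_1,p_2)$ is equivalent to $p_1$ if $\gamma(u)$ is plain, and to $p_2$ otherwise. Both cases occur, for $u=e$ and $u=I$.

By (1), $\pair$ induces an injective map $\langle-,-\rangle\colon Q\times Q\to Q$. For $u\in\Lambda$, define $\psi_u\colon Q+Q^\Lambda\to Q+Q^\Lambda$ to be the identity on $Q$ and to send $g\in Q^\Lambda$ to $v\mapsto\langle g(v),g(u)\rangle$. Then $\psi_u$ is injective, and
\begin{equation}\label{eq:test}
\overline{\gamma(\test(p,u))}=T\psi_u\bigl(\overline{\gamma(p)}\bigr).
\end{equation}

(2) Read the defining clauses as rules, with $x_i$ for $a_i$ and $\tau_i$ for $b_i$. The conclusions for $d_b$ and $\pair$ do not use the premises. The rules for $\iif$ hold up to $\sim$ because plainness of $b$ depends only on $\bar b$, and plainness of $\tau_1[\alpha]$ depends only on $\tau_1$. The rules for $\test$ hold up to $\sim$ by \eqref{eq:test}.

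(3) Let $u\sim u'$ and $S=\supp(\overline{\gamma(p)})$. By congruence, $\test(p,u)\sim\test(p,u')$. Taking supports in \eqref{eq:test} gives $\psi_u[S]=\psi_{u'}[S]$. So for each function $g\in S$ there is $g'\in S$ with $\langle g(v),g(u)\rangle=\langle g'(v),g'(u')\rangle$ for all $v$. The first components give $g=g'$, and then the second give $g(u)=g(u')$.
\end{proof}

The second lemma is the heart of the matter. We read off a rule by evaluating $\rho$ in a free algebra. To verify it, we replace arbitrary operands by equivalent ones which, as far as $\rho$ can tell, are the generators of that free algebra.

\begin{lemma}\label{lem:extract}
If $\rho$ is invariant and $\sim$ is a congruence, then every $\f\in\Sigma$ obeys nested rules. The rules can be chosen to use no operator outside $\Sigma$.
\end{lemma}

\begin{proof}
Fix an $n$-ary $\f\in\Sigma$, a set $\Gamma$ of metavariables, and $\tau_1,\dots,\tau_n\in T\Gamma$.

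\emph{Step 1: the rule.} Let $U$ be a set of variables of the same infinite cardinality as $\Lambda$. Let $F$ be the free $(\Sigma+\Gamma)$-algebra on $\{x_1,\dots,x_n\}+U$. Interpreting the metavariables in $F$ turns each $\tau_i$ into an element $\tau_i^F\in B(F,F)$. Put
\[
b=\rho_F\bigl(\f((x_1,\tau_1^F),\dots,(x_n,\tau_n^F))\bigr)
\qquad\text{and}\qquad
S=\supp(b)\subseteq F+F^F.
\]
Each permutation $\pi$ of $U$ extends to an automorphism of the $(\Sigma+\Gamma)$-algebra $F$ that fixes every $x_i$. It acts on $F^F$ by conjugation, and the induced action on $B(F,F)$ fixes every $\tau_i^F$. By invariance it fixes $b$, and so it permutes the finite set $S$. With $M=|S|!$, every $M$-th power of a permutation thus fixes each element of $S$.

Given a transposition of $U$ and a finite set $U_0\subseteq U$, some $M$-th power agrees with the transposition on $U_0$. Indeed, take the $M$-th power of a $2M$-cycle in which the two transposed variables are opposite and all other entries lie outside $U_0$. This has three consequences.
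\begin{itemize}
\item A term $s\in S\cap F$ contains no variable from $U$, since swapping such a variable with a fresh one would change $s$. Let $t_s$ be $s$, viewed as a nullary polynomial.
\item For a function $s\in S\cap F^F$ and $v\in U$, the term $s(v)$ contains no variable from $U$ other than $v$. Otherwise, swapping that variable with a fresh one would fix $v$ and change $s(v)$.
\item Swapping $v$ and $v'$ now shows that $s(v')$ arises from $s(v)$ by renaming. So there is a unary polynomial $t_s$ with $s(v)=t_s(v)$ for all $v\in U$.
\end{itemize}
We obtain a map $t_{(-)}\colon S\to\Pol(\Sigma+\Gamma+\{x_1,\dots,x_n\})$. The conclusion of our rule is $o=Tt_{(-)}(b)$.

\emph{Step 2: generic operands.} Let $(\alpha,\vec p\,)$ be an instance with $\gamma(p_i)\equiv\tau_i[\alpha]$ for all $i$. Write
\[
[a;r,u]=\iif(e,a,\pair(r,u)),
\]
so that $\gamma([a;r,u])=\gamma(a)$. Choose pairwise distinct closed terms $r_g$ ($g\in\Gamma$) and $r_0,\dots,r_n$ as tags. Define $\beta\colon\Gamma\to\Pol(\Omega)$ by
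\[
\beta_g=[\alpha_g;r_g,e]\quad\text{for nullary $g$},
\qquad
\beta_g(z)=[\alpha_g(z);r_g,z]\quad\text{for unary $g$},
\]
and put
\[
c_i=[d_{T\beta(\tau_i)};r_i,e]\quad(i=1,\dots,n),
\qquad
w(u)=[u;r_0,e]\quad(u\in\Lambda).
\]
Each $\beta_g$ is pointwise equivalent to $\alpha_g$. Hence $\gamma(c_i)=\tau_i[\beta]\equiv\tau_i[\alpha]\equiv\gamma(p_i)$, that is, $c_i\sim p_i$. Also $w(u)\sim u$.

Regard $\Lambda$ as a $(\Sigma+\Gamma)$-algebra by interpreting each $g$ as $\beta_g$. Its operations are injective and have pairwise disjoint images, and every argument is a proper subterm of the result. So this algebra is freely generated by the set $G$ of terms outside all these images. Because of the tags, $G$ contains the pairwise distinct terms $c_1,\dots,c_n$ and $w(u)$ for $u\in\Lambda$. In particular $G\setminus\{c_1,\dots,c_n\}$ has the cardinality of $U$. There is thus an isomorphism of $(\Sigma+\Gamma)$-algebras $j\colon F\to\Lambda$ such that $j(x_i)=c_i$ and every $w(u)$ lies in $j[U]$. It transports $\tau_i^F$ to $\tau_i[\beta]=\gamma(c_i)$. By invariance,
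\begin{equation}\label{eq:transport}
\gamma(\f(\vec c\,))=B(j^{-1},j)(b).
\end{equation}

\emph{Step 3: the rule holds.} By congruence, $\gamma(\f(\vec p\,))\equiv\gamma(\f(\vec c\,))$. By Lemma~\ref{lem:tests}(3), precomposition with $w$ fixes every function in the support of $\overline{\gamma(\f(\vec c\,))}$. With \eqref{eq:transport}, this gives
\[
\overline{\gamma(\f(\vec p\,))}=B(w,Q)\bigl(\overline{\gamma(\f(\vec c\,))}\bigr)=B(j^{-1}\cdot w,\,q\cdot j)(b).
\]
We compute the right-hand side on the support $S$. For a function $s\in S$ and $u\in\Lambda$, we have $j^{-1}(w(u))\in U$, so
\[
j\bigl(s(j^{-1}(w(u)))\bigr)=t_s[\beta,\vec c\,](w(u))\sim t_s[\alpha,\vec p\,](u).
\]
The last step is an induction on $t_s$. It uses $c_i\sim p_i$, $w(u)\sim u$, the pointwise equivalence of $\beta_g$ and $\alpha_g$, and the fact that the congruence $\sim$ is preserved by all polynomials. Likewise, $j(s)=t_s[\beta,\vec c\,]\sim t_s[\alpha,\vec p\,]$ for a term $s\in S$. Therefore $\overline{\gamma(\f(\vec p\,))}=\overline{o[\alpha,\vec p\,]}$.
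\end{proof}

\begin{lemma}\label{lem:sound}
If every operator of $\Sigma$ obeys nested rules, then $\sim$ and all its approximants are congruences.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tests}(2), every operator of $\Omega$ obeys nested rules. Since $T$ is finitary, any finitely many elements of $T\Pol(\Omega)$ have the form $T\alpha(\tau_i)$ for a common finite $\Gamma$ and $\alpha$. Induction on $p$ now shows that every $\gamma(p)$ is $\equiv$-related to the denotation of an element of $T\Pol(\Omega)$: present the behaviours of the operands in this way and apply a rule.

Intersections of congruences are congruences. So it suffices to show that $\Phi(R)$ is a congruence whenever the approximant $R$ is one. Note that ${\sim}\subseteq\Phi(R)\subseteq R$.

Let $\f\in\Omega$ be $n$-ary and $(p_i,p_i')\in\Phi(R)$ for $i=1,\dots,n$. Choose $\Gamma$, $\alpha$ and $\tau_i,\tau_i'\in T\Gamma$ with $\gamma(p_i)\equiv\tau_i[\alpha]$ and $\gamma(p_i')\equiv\tau_i'[\alpha]$. Let
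\[
k\colon\Gamma\to\Lambda/R+(\Lambda/R)^\Lambda
\]
send $g$ to the denotation of $\alpha_g$ modulo $R$. Then $Tk(\tau_i)=Tk(\tau_i')$. Let $\pi\colon\Gamma\to\Gamma$ pick one representative from each fibre of $k$; it preserves arities. We have $k\cdot\pi=k$, and $k$ is injective on the image of $\pi$. Since $T$ preserves injections, $T\pi(\tau_i)=T\pi(\tau_i')$.

Let $c_i$ be the constant $d_b$ for $b=T(\alpha\cdot\pi)(\tau_i)=T(\alpha\cdot\pi)(\tau_i')$. Then $\gamma(c_i)=\tau_i[\alpha\cdot\pi]\equiv_R\gamma(p_i)$, so $(c_i,p_i)\in\Phi(R)\subseteq R$. Take a rule for $\f$ with premises $\tau_1,\dots,\tau_n$ and conclusion $o$ that holds up to $\sim$. Applying it to two instances gives
\[
\gamma(\f(\vec p\,))\equiv o[\alpha,\vec p\,]\equiv_R o[\alpha\cdot\pi,\vec c\,]\equiv\gamma(\f(\vec c\,)).
\]
The middle step holds because $R$ is a congruence, $\alpha_g$ and $\alpha_{\pi(g)}$ are pointwise $R$-related, and $(p_i,c_i)\in R$. Thus $(\f(\vec p\,),\f(\vec c\,))\in\Phi(R)$. The same argument with the $\tau_i'$ gives $(\f(\vec p\,'),\f(\vec c\,))\in\Phi(R)$, for the same $\vec c$. Transitivity completes the proof.
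\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The equivalence of (1) and (2) follows from Lemmas~\ref{lem:extract} and~\ref{lem:sound}. Now let $T=\Id$. Equivalent models have the same behavioural equivalence, so (3) implies (1) by Theorem~\ref{thm:comp}.

Assume (1). For each $\f\in\Sigma$ and each $W$, Lemma~\ref{lem:extract} gives a rule with the premises of Definition~\ref{def:nested}. These rules form a nested specification for $\Sigma$, and hence a uniform law. Let $\gamma'$ be the operational model of its test language. The symbols $\sim$ and $\equiv$ continue to refer to $\gamma$. Using also the rules from the proof of Lemma~\ref{lem:tests}(2), we have for every $\f\in\Omega$ and every $W$ a rule that holds exactly for $\gamma'$ and up to $\sim$ for $\gamma$.

We show by induction on $p$ that $\gamma'(p)$ is the denotation of a polynomial and that $\gamma'(p)\equiv\gamma(p)$. Let $p=\f(\vec p\,)$. The behaviours $\gamma'(p_i)$ determine $W$ and a map $\alpha$ with $\tau_i[\alpha]=\gamma'(p_i)\equiv\gamma(p_i)$. The corresponding rule gives $\gamma'(p)=o[\alpha,\vec p\,]\equiv\gamma(p)$, as required.

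The behaviour map $\beh$ of $\gamma$ factors through $q$. Hence
\[
B(\Lambda,\beh)\cdot\gamma'=B(\Lambda,\beh)\cdot\gamma=\zeta\cdot\beh,
\]
so $\beh$ is also the behaviour map of $\gamma'$. This proves (3).
\end{proof}

\subsection{Sharpness}

Condition (3) of Theorem~\ref{thm:converse} cannot be strengthened to the $\HO$ format, whatever auxiliary operators are allowed.

\begin{proposition}\label{prop:twice}
Let $T=\Id$. No test language of an $\HO$ specification has a binary operator $\f$ such that, whenever $p\Rightarrow g$, each term $\f(p,u)$ reduces to a term equivalent to $g(g(u))$.
\end{proposition}

\begin{proof}
Suppose that there is such an $\f$. The relation $\sim_1$ has two classes, the reducing terms and the terms that compute functions. It is a congruence by Theorem~\ref{thm:comp}(2). Take defined constants $p\Rightarrow g$ and $p'\Rightarrow g'$ with
\[
g(z)=e\qquad\text{and}\qquad g'(z)=\iif(z,I,e).
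\]
The terms $\f(p,I)$ and $\f(p',I)$ are governed by the same $\HO$ rule. Its target is built from $x_1$, $x_2$ and the four expressions $g_i(x_j)$. In the two instances these take $\sim_1$-related values: $p$, $p'$ and $I$ all compute functions, the function computed by $I$ is the identity, and $g(p)$, $g(I)$, $g'(p')$, $g'(I)$ all reduce. So the two reducts are $\sim_1$-related. But $g(g(I))=e$ reduces, whereas $g'(g'(I))$ computes a function, a contradiction.
\end{proof}

Nor does condition (3) extend to nondeterminism. Let $T=\Pf$, and call the terms in a behaviour $b\in\Pf(A+A^A)$ that lie in $A$ its \emph{reducts}. Consider the following property of a unary operator $\col$:
\begin{quote}
$(*)$\quad If $\gamma(p)=\{u_1,\dots,u_k\}\subseteq\Lambda$ with $k\geq1$, then $\col(p)$ has a reduct, and every reduct $r$ of $\col(p)$ satisfies $\gamma(r)\equiv\gamma(u_1)\cup\dots\cup\gamma(u_k)$.
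\end{quote}
This property is preserved when $\gamma$ is replaced by an equivalent model, provided that we read it with $\gamma(p)\equiv\{u_1,\dots,u_k\}$ in the hypothesis. The operator constructed below satisfies that stronger reading.

\begin{proposition}\label{prop:col}
Let $T=\Pf$. There is an invariant pre-law whose test language is compositional and has an operator satisfying $(*)$. No test language of a uniform law, for any signature, has such an operator.
\end{proposition}

\begin{proof}
Let $\Sigma=\{\oplus/2,\col/1\}$. The behaviour of $a_1\oplus a_2$ is the union of the behaviours of the operands. The behaviour of $\col(a)$ consists of the reducts $u_1\oplus(\cdots\oplus u_k)$, where $u_1,\dots,u_k$ ranges over all repetition-free enumerations of the reducts of $a$; it is empty if $a$ has no reduct. This pre-law is invariant. The $\sim$-class of a sum depends only on the set of $\sim$-classes of its summands. So $(*)$ holds, and the following rules hold up to $\sim$. For $\oplus$, the conclusion is $\tau_1\cup\tau_2$. For $\col$, it is the singleton containing the sum of the nullary metavariables in $\tau_1$ in any fixed order, or $\emptyset$ if there are none. By Theorem~\ref{thm:converse}, $\sim$ is a congruence.

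Now suppose that a uniform test language $\rho$ has an operator $\col$ satisfying $(*)$. Let $F_k$ be the free $\Omega$-algebra on $x,y_1,\dots,y_k$, and let $R_k$ be the finite set of reducts in $\rho_{F_k}(\col(x,\{y_1,\dots,y_k\}))$. By uniformity, for every algebra morphism $h\colon F_k\to A$, the set of reducts in $\rho_A(\col(h(x),\{h(y_1),\dots,h(y_k)\}))$ is $h[R_k]$. In particular, identifying all the $y_j$ maps $R_k$ onto $R_1$. So the number of occurrences of the variables $y_j$ in a term of $R_k$ is bounded by some $N$ independent of $k$. Fix $k>N$.

There are $m<\omega$ and terms $a_0,\dots,a_k$ that are all $\sim_m$-related but pairwise not $\sim_{m+1}$-related. Indeed, $e$ and $I$ are two such terms for $m=0$. From $c$ such terms for $m$ we get $2^c-1$ for $m+1$, namely the defined constants whose behaviours are the nonempty sets of the given terms.

Take defined constants $u_j$ with $\gamma(u_j)=\{a_j\}$. They are all $\sim_{m+1}$-related. By $(*)$, $R_k$ contains a term $t$. It omits some $y_j$, say $y_1$. Take defined constants $p,p'$ with
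\[
\gamma(p)=\{u_1,u_2,\dots,u_k\}\qquad\text{and}\qquad\gamma(p')=\{u_0,u_2,\dots,u_k\}.
\]
Then $p\sim_{m+2}p'$. The terms $r=t(p,u_2,\dots,u_k)$ and $r'=t(p',u_2,\dots,u_k)$ are reducts of $\col(p)$ and $\col(p')$, respectively, and $r\sim_{m+2}r'$ by Theorem~\ref{thm:comp}(2). But $(*)$ gives $\gamma(r)\equiv\{a_1,a_2,\dots,a_k\}$ and $\gamma(r')\equiv\{a_0,a_2,\dots,a_k\}$. These sets differ modulo $\sim_{m+1}$, a contradiction.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The separation of inputs from outputs is not needed for compositionality in higher-order abstract GSOS. It can be replaced by uniformity, though not by dinaturality. For deterministic combinatory languages, uniform laws exhaust the compositional invariant one-step semantics, up to behavioural equivalence in the test language. With finitary effects, nested rules still characterize compositionality, but they need only hold up to behavioural equivalence and may not come from a uniform law over a signature.

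Theorem~\ref{thm:comp} holds in the full categorical generality of \cite{GMSTU}, including the presheaf category used there for the $\lambda$-calculus. We have proved the converse only on $\Set$ and for behaviours $T(Y+Y^X)$. Extending it to languages with binding would require a presheaf version of the generic operands in Lemma~\ref{lem:extract}. Our results also say nothing about rules with lookahead, such as those of \cite{Urbat26}, which inspect more than one step of an operand.

\end{document}
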